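\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{sett}[thm]{Setup}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\reg}{\operatorname{\mathbf{reg}}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{A Short Proof of Ishigami's Regularization Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishigami proved that a colored hypergraph becomes regular, in a sense that
includes the counting lemma, when its edges are recolored by their links to a
random vertex sample of random, bounded size. We give a short self-contained
proof of this theorem at full strength. The new ingredient is a counting lemma
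that supplies an explicit error function for every colored hypergraph, so that
no sparse or irregular cell has to be set aside. The sample sizes are iterates
of one explicit function. We include the deductions of the removal lemma and of
the multidimensional Szemer\'edi theorem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Density theorems}
Much of the theory of hypergraph regularity grew out of the search for a
combinatorial proof of the following result.

\begin{thm}[Furstenberg--Katznelson (1978) \cite{FK}]\label{thm:FK}
Let $\alpha>0$ and let $P\subset\mathbb Z^q$ be finite. For all large $n$, every
set $X\subset\{0,\dots,n-1\}^q$ of size at least $\alpha n^q$ contains $a+tP$
for some $a\in\{0,\dots,n-1\}^q$ and $t\in\{1,\dots,n\}$.
\end{thm}

The case $q=1$ is Szemer\'edi's theorem on arithmetic progressions \cite{Sz75}.

\subsection{Earlier work on hypergraph regularity}
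Szemer\'edi's regularity lemma \cite{Sz78} was extended, together with a counting
lemma, to $3$-uniform hypergraphs by Frankl and R\"odl \cite{FR}. The general case
is due to Nagle, R\"odl, Schacht and Skokan \cite{RS,NRS} and to Gowers \cite{G},
and Tao \cite{T06} gave a shorter variant. There are also infinitary approaches
\cite{T07,ES}. A recent proof of Szemer\'edi's theorem \cite{CC} establishes
analogues of the two lemmas in communication complexity by a joint induction.

Ishigami \cite{I06} showed that a regular partition can be produced by a
procedure fixed in advance: choose sample sizes at random, sample that many
vertices, and recolor each edge by the colors it forms with the samples. His
theorem (Theorem~\ref{thm:main} below) bounds from both sides the number of copies
of every small colored complex in the result, with one error term for each cell.
The graph case is treated separately in \cite{I09}; see also \cite{T09}. For
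hypergraphs, the only earlier proof we know of is the one in \cite{I06}.

\subsection{Differences from the previous proof}
The probability that a random map embeds a complex $S$ should be close to the
product $\prod_{e\in S}d_e$ of the relative densities of its edges. The proof in
\cite{I06} conditions on the smaller edges of $S$ being embedded. It therefore
divides by a probability, which has to be bounded from below. This is possible
only when $S$ avoids a family of sparse or irregular ``bad colors''. These have
to be defined, shown to be rare, and removed from $S$ by a separate induction.
They depend on the error terms of the smaller edges, and the whole theorem is
proved by an induction on the edge size in which the accuracy, the numbers of
colors and the size of the complexes all change.

We measure every error against the upper bound that is being proved,
\[
u(S)=\prod_{e\in S}\min\{1,d_e+\delta_e\},
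\]
and we include a positive constant in each error term $\delta_e$. Then every
factor of $u(S)$ is bounded from below, however sparse its cell is. To bound the
probability of $S$ by $u(S)$, it now suffices to know the same \emph{upper} bound
for simpler complexes. The lower bound follows afterwards. This has three
consequences.
\begin{enumerate}
\item[(i)] The counting lemma holds for every colored hypergraph and every small
complex. There are no bad colors, no conditional counts and no
inclusion--exclusion.
\item[(ii)] The error term of an edge is given by one formula that involves no
other error term. Each edge size can be treated separately, and the theorem
itself needs no induction.
\item[(iii)] The parameters stay fixed, so the sample sizes can be written down
as iterates of a single function.
\end{enumerate}

We keep three ideas from \cite{I06}: the mean square deviation $\sigma^2$ (called
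$\eta$ there), the Cauchy--Schwarz inequality applied to many independent
extensions of one edge, and the telescoping of energy over a random sample size.
Deleting one edge at a time and doubling a complex are familiar from the counting
lemmas of \cite{G,T06}. Comparing a coarse partition with a much finer one by
means of a growth function goes back to \cite{AFKS,T06}.

\section{Statement of the Main Theorem}

The notions in this section are those of \cite{I06}, in lighter notation. We write
$[a]=\{1,\dots,a\}$ and $\mathbb N=\{0,1,2,\dots\}$.

\begin{sett}
Fix integers $r\ge k\ge1$ and finite probability spaces
$\Omega_1,\dots,\Omega_r$. An \textbf{index} is a set $I\subset[r]$ with
$1\le|I|\le k$. The points $x$ of the product space
$\Omega_I=\prod_{i\in I}\Omega_i$ are the \textbf{edges} of index $I$ and size
$|I|$. For $J\subset I$, the restriction of $x$ to $J$ is $x_J$.
\end{sett}

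\begin{df}[Colored hypergraphs]
A ($k$-bounded $r$-partite colored hyper)\textbf{graph} $G$ consists of a finite
set $C_I(G)$ of colors and a map $G:\Omega_I\to C_I(G)$ for each index $I$. It is
\textbf{$\vec b$-colored}, where $\vec b=(b_1,\dots,b_k)$, if
$|C_I(G)|=b_{|I|}$ for all $I$. A \textbf{total-color} of index $I$ and size $|I|$
is a vector $c=(c_J)_{\emptyset\ne J\subset I}$ with $c_J\in C_J(G)$. Omitting
$c_I$ gives its \textbf{frame-color} $\partial c$. An edge $x\in\Omega_I$ has
total-color $G\ang x=(G(x_J))_{\emptyset\ne J\subset I}$ and frame-color
$G(\partial x)=(G(x_J))_{\emptyset\ne J\subsetneq I}$.
\end{df}

\begin{df}[Complexes]
Let $V$ be a disjoint union of finite sets $V_1,\dots,V_r$. A subset of $V$ is
\textbf{partite} if it meets each $V_i$ at most once, and its index is the set of
$i$ for which it meets $V_i$. A \textbf{complex} $S$ on $V$, for the graph $G$, is
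a family of nonempty partite sets of size at most $k$, called edges, which is
closed under taking nonempty subsets, together with a color $S(e)\in C_I(G)$ for
each edge $e$ of index $I$. The colors of the nonempty subsets of $e$ form a
total-color $S\ang e$. We write $|S|$ for the number of edges, and call $S$ an
\textbf{$h$-vertex} complex if $|V_i|=h$ for all $i$.
\end{df}

\begin{df}[Partitionwise maps]
A map $\phi$ on $V$ is \textbf{partitionwise} if $\phi(V_i)\subset\Omega_i$ for all
$i$. It sends a partite set $f$ of index $I$ to a point $\phi(f)\in\Omega_I$. A
\textbf{random} partitionwise map has independent values, distributed according to
the spaces $\Omega_i$. The space of partitionwise maps on a set with $m$ vertices
in each part is $\Phi(m)$. We say that $\phi$ \textbf{embeds} $S$ if
$G(\phi(e))=S(e)$ for all $e\in S$; it need not be injective. The probability that
a random $\phi$ embeds $S$ is $p_G(S)$.
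\end{df}

\begin{df}[Regularization]\label{df:reg}
Let $0\le s<k$ and $\varphi\in\Phi(m)$. The graph $G/^s\varphi$ agrees with $G$ on
edges of size greater than $s$. An edge $x\in\Omega_I$ with $|I|\le s$ is
recolored by the list
\[
(G/^s\varphi)(x)=\bigl(G(x\cup\varphi(f))\bigr)_f ,
\]
where $f$ runs over the partite subsets of the domain of $\varphi$ whose index is
disjoint from $I$ and which satisfy $|I|+|f|\le s+1$. The empty set is included,
so the new color determines the old one. The new color set is the corresponding
product of old color sets. For $\vec\varphi=(\varphi_1,\dots,\varphi_{k-1})$ put
\[
G/\vec\varphi=G/^{k-1}\varphi_{k-1}/^{k-2}\varphi_{k-2}\cdots/^1\varphi_1 ,
\]
the operations being performed from left to right.
\end{df}

\begin{df}[Regularity]
The \textbf{relative density} of a total-color $c$ of index $I$ is
\[
d_G(c)=\Prob_{x\in\Omega_I}[\,G(x)=c_I\mid G(\partial x)=\partial c\,],
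\]
taken to be $1$ if the condition has probability zero. An \textbf{$h$-error
function} of $G$ is a function $\delta\ge0$ on total-colors such that every
$h$-vertex complex $S$ satisfies
\begin{equation}\label{eq:error}
\prod_{e\in S}\max\{0,d_e-\delta_e\}\ \le\ p_G(S)\ \le\
\prod_{e\in S}\min\{1,d_e+\delta_e\},
\end{equation}
where $d_e=d_G(S\ang e)$ and $\delta_e=\delta(S\ang e)$. The graph $G$ is
\textbf{$(\epsilon,k,h)$-regular} if it has an $h$-error function with
\[
\Ex_{x\in\Omega_I}\,\delta(G\ang x)\le\epsilon/|C_I(G)|
\qquad\text{for every index }I .
\]
The least such $\epsilon$ is $\reg_{k,h}(G)$.
\end{df}

\begin{remark}
The edges of our complexes are the visible edges of \cite{I06}. There $\delta$ is
defined only on the total-colors that occur in $G$; an error function in our sense
restricts to one in that sense. The least $\epsilon$ exists by compactness, since
$\delta$ may be truncated at $1$.
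\end{remark}

\begin{thm}[Main Theorem; Ishigami \cite{I06}]\label{thm:main}
Given $r\ge k$, $h$, $\vec b$ and $\epsilon>0$, there are increasing functions
$m^{(i)}:\mathbb N^{k-i}\to\mathbb N$ and
$\tilde n^{(i)}:\mathbb N^{k-1-i}\to\mathbb N$, for $i\in[k-1]$, which depend on
these parameters only and have the following property. For $i=k-1,\dots,1$ in
turn, choose $n^{(i)}$ uniformly from the integers with
\[
0\le n^{(i)}<\tilde n^{(i)}(n^{(i+1)},\dots,n^{(k-1)}).
\]
Then choose independent random maps
$\varphi_i\in\Phi(m^{(i)}(n^{(i)},\dots,n^{(k-1)}))$. Every $\vec b$-colored graph
$G$ satisfies
\[
\Ex_{\vec n}\,\Ex_{\vec\varphi}\,\bigl[\reg_{k,h}(G/\vec\varphi)\bigr]\le\epsilon .
\]
\end{thm}

Since $\vec n$ takes finitely many values, we may fix the best one.

\begin{cor}[Regularity and Counting Lemma]\label{cor:reg}
Given $r\ge k$, $h$, $\vec b$ and $\epsilon>0$, there is an integer $\tilde m$ such
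that for every $\vec b$-colored graph $G$ there are
$m_1,\dots,m_{k-1}\le\tilde m$ with
$\Ex_{\vec\varphi}[\reg_{k,h}(G/\vec\varphi)]\le\epsilon$, where the maps
$\varphi_i\in\Phi(m_i)$ are random and independent.
\end{cor}

\section{Proof of the Main Theorem}

\subsection{Two lemmas}
Both lemmas concern the amount by which further samples change a relative density.

\begin{df}[Notation for the lemmas]
Let $H$ be a graph and $c$ a total-color of index $I$ and size $s$. For independent
random $x\in\Omega_I$ and $\psi\in\Phi(\ell)$, write $H'=H/^{s-1}\psi$ and
\begin{align*}
\Delta_c(x,\psi)&=\Prob_{y\in\Omega_I}
 [\,H(y)=c_I\mid H'(\partial y)=H'(\partial x)\,]-d_H(c),\\
\sigma_{H,\ell}(c)&=\Ex_{x,\psi}
 [\,\Delta_c(x,\psi)^2\mid H(\partial x)=\partial c\,]^{1/2}.
\end{align*}
We put $\sigma_{H,\ell}(c)=0$ if the last condition has probability zero. If $s=1$,
the frames are empty and $\sigma_{H,\ell}(c)=0$. Throughout this section
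$N=2^k(h+1)^r$.
\end{df}

\begin{lemma}[Deviation bounds counting error]\label{lem:count}
Let $H$ be any graph, let $T_1\ge\dots\ge T_k\ge1$ be integers, and let
$\ell=NT_1^N$. For each total-color $c$ of size $s$ put
\begin{equation}\label{eq:delta}
\delta(c)=\frac1{T_s}+2(3T_s)^N\sigma_{H,\ell}(c).
\end{equation}
Then $2\delta$ is an $h$-error function of $H$.
\end{lemma}

\begin{proof}
{[Tool: Cauchy--Schwarz]} Write $p=p_H$ and
$u(S)=\prod_{e\in S}\min\{1,d_e+\delta_e\}$. An edge of size $s$ contributes a
factor of at least $1/T_s$ to $u(S)$. The \emph{weight} of $S$ is $2^s|S|$, where
$s$ is the largest size of an edge of $S$. Every $h$-vertex complex has weight at
most $N$. We prove by induction on the weight that every complex $S$ of weight at
most $N$, on any vertex set, satisfies
\begin{gather}
p(S)\le u(S),\label{eq:upper}\\
|p(S)-d_e\,p(S-e)|\le3^{-N}\delta_e\,u(S-e)
\quad\text{for each edge $e$ of largest size.}\label{eq:step}
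\end{gather}
Here $S-e$ is $S$ with the single edge $e$ deleted. The empty complex has weight
$0$ and $p=u=1$. For nonempty $S$ it suffices to prove \eqref{eq:step}. Indeed,
$p(S)\le p(S-e)\le u(S-e)$ by induction, and \eqref{eq:step} gives
$p(S)\le(d_e+\delta_e)u(S-e)$. Together these are \eqref{eq:upper}.

Let $e$ have index $I$, size $s$ and total-color $c$. Let $L$ be the complex of
edges of $S$ of size less than $s$, and $\partial e\subset L$ the complex of
nonempty proper subsets of $e$. Let $D$ consist of two copies of $L$ glued along
$\partial e$. Then
\[
u(\partial e)\,u(D)=u(L)^2 .
\]
Both $\partial e$ and $D$ have weight at most $2^{s-1}\cdot2|L|<2^s|S|$, so they
satisfy \eqref{eq:upper}.

Discard the vertices that lie in no edge of $S$; at most $N$ remain. Take
independent random $x\in\Omega_I$ and $\psi\in\Phi(\ell)$, and cut the domain of
$\psi$ into $M=T_1^N$ blocks with $N$ vertices in each part. For $j\in[M]$, let
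$\phi_j$ be the partitionwise map that sends $e$ to $x$ and sends the other
vertices of $S$ to the values of $\psi$ at fixed distinct places of block $j$. Let
$w$ be the proportion of $j\in[M]$ for which $\phi_j$ embeds $S-e$.

An edge $f\in S-e$ has size at most $s$ and does not contain $e$. For fixed $\psi$,
the color $H(\phi_j(f))$ is therefore either constant, if $f\cap e=\emptyset$, or a
fixed entry of the list $(H/^{s-1}\psi)(x_J)$, where $J\subsetneq I$ is the index of
$f\cap e$. So $w$ is determined by $\psi$ and $(H/^{s-1}\psi)(\partial x)$. Each
$\phi_j$ is a random partitionwise map, and conditioning on these two data gives
\begin{equation}\label{eq:corr}
p(S)-d_e\,p(S-e)=\Ex\bigl[(\mathbf 1_{H(x)=c_I}-d_e)\,w\bigr]
=\Ex[\Delta_c(x,\psi)\,w].
\end{equation}
For $i\ne j$, the maps $\phi_i$ and $\phi_j$ together form a random partitionwise
map on the vertices of $D$, which embeds $D$ whenever both embed $S-e$. Also
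$1/M\le u(D)$, because $|D|\le N$. Hence
\[
\Ex[w^2]\le p(D)+1/M\le2u(D).
\]
Finally, $w$ vanishes outside the event $H(\partial x)=\partial c$, which has
probability $p(\partial e)\le u(\partial e)$. With $\sigma=\sigma_{H,\ell}(c)$, the
Cauchy--Schwarz inequality bounds the absolute value of \eqref{eq:corr} by
\[
\sigma\sqrt{u(\partial e)}\sqrt{2u(D)}\ \le\ 2\sigma\,u(L)
\ \le\ 2\sigma\,T_s^N\,u(S-e)\ \le\ 3^{-N}\delta_e\,u(S-e).
\]
This proves \eqref{eq:step} and \eqref{eq:upper}, and with them the upper bound in
\eqref{eq:error}.

The lower bound in \eqref{eq:error} for the function $2\delta$ is zero unless
$d_f>2\delta_f$ for all $f\in S$. In that case
$d_f+\delta_f\le3(d_f-\delta_f)$, so \eqref{eq:step} gives
\[
p(S)\ge d_e\,p(S-e)-\delta_e\prod_{f\in S-e}(d_f-\delta_f).
\]
Thus $p(S)\ge\prod_{f\in S}(d_f-\delta_f)$, by induction on $|S|$.
\end{proof}

\begin{lemma}[Energy bounds deviation]\label{lem:energy}
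Let $K$ be a graph and $I$ an index of size $s\ge2$. There is a function
$Q:\mathbb N\to[0,1]$, depending only on $K$ and $I$, with the following property.
If $H=K/^{s-1}\varphi_{s-1}\cdots/^1\varphi_1$ for independent random maps
$\varphi_i\in\Phi(m_i)$, and $m'\ge m_1+\dots+m_{s-1}+\ell$, then
\[
\Ex_{\varphi_1,\dots,\varphi_{s-1}}\Ex_{x\in\Omega_I}
\bigl[\sigma_{H,\ell}(H\ang x)^2\bigr]\le Q(m')-Q(m_{s-1}).
\]
\end{lemma}

\begin{proof}
{[Tool: Pythagoras]} All graphs $K'$ in this proof agree with $K$ on $\Omega_I$. Put
\[
\En(K')=\sum_{a\in C_I(K)}\Ex_{x\in\Omega_I}
\bigl[\Prob[K(x)=a\mid K'(\partial x)]^2\bigr]\in[0,1]
\]
and $Q(m)=\Ex_{\chi\in\Phi(m)}\,\En(K/^{s-1}\chi)$. When the partition of $\Omega_I$
by frame-colors is refined, $\En$ increases by the sum over $a$ of the mean square
changes in these conditional probabilities. Since
$\Prob[H\ang x=c]\le\Prob[H(\partial x)=\partial c]$, summing over the total-colors
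$c$ of index $I$ gives
\begin{align*}
\Ex_x\bigl[\sigma_{H,\ell}(H\ang x)^2\bigr]
&\le\sum_c\Prob[H(\partial x)=\partial c]\,\sigma_{H,\ell}(c)^2\\
&=\Ex_{\psi\in\Phi(\ell)}\,\En(H/^{s-1}\psi)-\En(H).
\end{align*}
New colors determine old ones, so $\En(H)\ge\En(K/^{s-1}\varphi_{s-1})$. Next, join
$\varphi_1,\dots,\varphi_{s-1},\psi$ and further independent samples into a random
map $\chi\in\Phi(m')$. By Definition~\ref{df:reg}, the color in $H/^{s-1}\psi$ of an
edge $y$ of size less than $s$ is a nested list of $K$-colors of edges
$y\cup\chi(f)$ of size at most $s$. Each of these is a fixed entry of
$(K/^{s-1}\chi)(y)$, so $\En(H/^{s-1}\psi)\le\En(K/^{s-1}\chi)$. Taking expectations
proves the lemma.
\end{proof}

\subsection{The body of the proof}\label{sec:body}
Let $b=\max_ib_i$, and for $m\in\mathbb N$ put
\[
B(m)=b^{(m+1)^{rk}},\qquad
T(m)=\bigl\lceil2^{r+2}B(m)/\epsilon\bigr\rceil,\qquad
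F(m)=km+(3T(m))^{2N+2}.
\]

\smallskip\noindent$\bullet$ \textbf{[The sample sizes]}
Write $A^n$ for the $n$-fold iterate of a function $A$. Define $A_1=F$ and
$A_{i+1}(m)=A_i^{F(m)}(m)$. Put $m_k=0$ and, for $i=k-1,\dots,1$,
\[
\tilde n^{(i)}(n^{(i+1)},\dots,n^{(k-1)})=F(m_{i+1}),\qquad
m_i=m^{(i)}(n^{(i)},\dots,n^{(k-1)})=A_i^{n^{(i)}}(m_{i+1}).
\]
Each $A_i$ is strictly increasing and satisfies $A_i(m)>m$. So these functions are
strictly increasing in every variable, and $m_1\ge\dots\ge m_k$. In the random
process of the theorem $n^{(i)}+1\le F(m_{i+1})$, which gives
$A_i(m_i)\le A_{i+1}(m_{i+1})$. Therefore
\begin{equation}\label{eq:chain}
F(m_1)=A_1(m_1)\le A_2(m_2)\le\dots\le A_k(0).
\end{equation}

\smallskip\noindent$\bullet$ \textbf{[The error function]}
Let $H=G/\vec\varphi$. An edge of size $s$ receives its final color after $k-s$
operations, each of which forms lists of at most $(m_s+1)^r$ earlier colors. Hence
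\begin{equation}\label{eq:colors}
|C_I(H)|\le B(m_{|I|})\qquad\text{for every index }I.
\end{equation}
Apply Lemma~\ref{lem:count} with $T_s=T(m_s)$ and $\ell=NT(m_1)^N$. For the function
$\delta$ of \eqref{eq:delta} we obtain
\begin{equation}\label{eq:sum}
\reg_{k,h}(H)\le\sum_I2B(m_{|I|})\,\Ex_{x\in\Omega_I}\,\delta(H\ang x).
\end{equation}

\smallskip\noindent$\bullet$ \textbf{[The average error]}
Fix an index $I$ of size $s$, and condition on $n^{(i)}$ and $\varphi_i$ for all
$i\ge s$. This fixes $m_s$ and the graph
$K=G/^{k-1}\varphi_{k-1}\cdots/^s\varphi_s$, which is $G$ if $s=k$. Let $\Ex'$ be the
expectation over the remaining choices and over $x\in\Omega_I$. We claim that
\begin{equation}\label{eq:sigma}
\Ex'\bigl[\sigma_{H,\ell}(H\ang x)^2\bigr]\le1/F(m_s).
\end{equation}
For $s=1$ the left side is zero. For $s\ge2$ put $a_n=A_{s-1}^n(m_s)$. If
$n^{(s-1)}=n$, then $m_{s-1}=a_n$. Whatever the values of
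$n^{(s-2)},\dots,n^{(1)}$, the definition of $F$ and \eqref{eq:chain} give
\[
m_1+\dots+m_{s-1}+\ell\le F(m_1)\le A_{s-1}(m_{s-1})=a_{n+1}.
\]
By Lemma~\ref{lem:energy}, the left side of \eqref{eq:sigma} is thus at most
\[
\frac1{F(m_s)}\sum_{n=0}^{F(m_s)-1}\bigl(Q(a_{n+1})-Q(a_n)\bigr)\le\frac1{F(m_s)},
\]
as claimed. Since $F(m_s)\ge(3T_s)^{2N+2}$, it follows that
$\Ex'\sigma_{H,\ell}(H\ang x)\le(3T_s)^{-N-1}$, and so
$\Ex'\delta(H\ang x)\le2/T_s$. The term of $I$ in \eqref{eq:sum} therefore has
conditional expectation at most $4B(m_s)/T(m_s)\le2^{-r}\epsilon$. There are fewer
than $2^r$ indices, and Theorem~\ref{thm:main} follows. \qed

\section{The Removal Lemma and the Proof of Theorem \ref{thm:FK}}

The deductions in this section are standard; see \cite{FR,So,G,I06}. A
\textbf{pattern} $R$ is a family of colored partite $k$-sets on a vertex set with $h$
vertices in each part. Embeddings and $p_G(R)$ are defined as for complexes.

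\begin{thm}[Removal Lemma]\label{thm:removal}
Given $r\ge k$, $h$, $\vec b$ and $0<\epsilon\le1$, there is $\rho>0$ with the
following property. If $G$ is $\vec b$-colored and $p_G(R)<\rho$, then there are sets
$Z_I\subset\Omega_I$, for $|I|=k$, each of probability at most $\epsilon$, such that
every embedding of $R$ sends some edge of $R$ into $\bigcup_IZ_I$.
\end{thm}

\begin{proof}
{[Tool: Corollary \ref{cor:reg}]} Let $\eta=\epsilon/(3\cdot2^k)$. Choose an
$(\eta^2,k,h)$-regular graph $H=G/\vec\varphi$, with error function $\delta$, which
has at most $B^*$ colors of each index, where $B^*$ depends only on the given
parameters. Call $y\in\Omega_J$ \emph{poor} if
\[
d_H(H\ang y)\le2\eta/|C_J(H)|\qquad\text{or}\qquad
\delta(H\ang y)\ge\eta/|C_J(H)| .
\]
The first event has probability at most $2\eta$, as one sees by conditioning on the
frame-color and summing over the colors of $y$. The second has probability at most
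$\eta$ by Markov's inequality. Let $Z_I$ be the set of $x\in\Omega_I$ with some poor
restriction $x_J$, $\emptyset\ne J\subset I$. Its probability is at most $\epsilon$.

Suppose that an embedding $\phi$ of $R$ avoids every $Z_I$. Let $S$ be the complex of
nonempty subsets $f$ of edges of $R$, colored by $S(f)=H(\phi(f))$. No $\phi(f)$ is
poor, and $H$ agrees with $G$ on edges of size $k$. So \eqref{eq:error} gives
$p_G(R)\ge p_H(S)\ge(\eta/B^*)^{(h+1)^r}$. We take this number as $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FK}]
{[Tool: Theorem \ref{thm:removal}]} Assume $\alpha\le1$, and enlarge $P$ so that
$P=-P=\{0,v_1,\dots,v_k\}$ with $k\ge2$. Let $C=1+\sum_i\|v_i\|_\infty$ and
$\beta=\alpha/(3C)^q$. Averaging over the integer points $z\in[-Cn,Cn]^q$, we find one
for which
\[
Y=\Bigl\{y\in[n]^k:\ z+\sum_iy_iv_i\in X\Bigr\}
\]
has at least $\beta n^k$ elements. Let $\mathbf e_1,\dots,\mathbf e_k$ be the standard
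basis of $\mathbb Z^k$. If $Y$ contains $y,y+t\mathbf e_1,\dots,y+t\mathbf e_k$ with
$t\ne0$, then $a=z+\sum_iy_iv_i$ satisfies $a+|t|P\subset X$, and we are done.
Suppose that there is no such configuration.

Take $r=k+1$, and let each $\Omega_i$ be $[kn]$ with the uniform measure. For
$x\in[kn]^{k+1}$ put $y=(x_1,\dots,x_k)$ and $t=x_{k+1}-\sum_{i\le k}x_i$. The point
$y$ does not depend on $x_{k+1}$, and $y+t\mathbf e_i$ does not depend on $x_i$. Color
the $k$-tuple obtained by omitting a coordinate of $x$ red if the corresponding point
lies in $Y$, and blue otherwise. Smaller edges get a single color.

By our assumption, all $k+1$ faces of $x$ are red exactly when $y\in Y$ and $t=0$.
There are $|Y|$ such points $x$, their total probability is at most $1/n$, and no two
of them share a face. For large $n$, Theorem~\ref{thm:removal} applies to the red
simplex with $h=1$ and $\epsilon=\beta/((k+2)k^k)$. It gives
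$|Y|\le(k+1)\epsilon(kn)^k<\beta n^k$, a contradiction.
\end{proof}

\section{Remarks}

It is noted in \cite{I06} that the bound $\epsilon/|C_I|$ in the definition of
regularity may be replaced by $g_I(|C_I|)$ for arbitrary positive functions $g_I$. The
present proof gives this too. In the definition of $T$ and in the sum in
\eqref{eq:sum}, replace $B(m)$ by the maximum of $1/g_I(j)$ over all indices $I$ and
all $j\in[B(m)]$. That sum still has expectation at most $\epsilon$. By
\eqref{eq:colors} and Markov's inequality, with probability at least $1-\epsilon$ the
error function $2\delta$ satisfies
$\Ex_{x\in\Omega_I}[2\delta(H\ang x)]\le g_I(|C_I(H)|)$ for all $I$.

By \eqref{eq:chain}, one may take $\tilde m=A_k(0)$ in Corollary~\ref{cor:reg}. The
function $F$ is at most exponential in a polynomial, and each $A_{i+1}$ is obtained by
iterating $A_i$, so this bound is of Ackermann type. Moshkovitz and Shapira \cite{MS}
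showed that growth of this type cannot be avoided in the usual forms of the hypergraph
regularity lemma.

\end{document}
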